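# Frustrated magnets without geometrical frustration in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Raman-coupled bosons in a square or hypercubic lattice, with only spin-independent nearest-neighbor tunneling, can realize every translation-invariant spin-1/2 *XY* model of finite range. The mapping comes with error bounds that are independent of the system size and hold at any filling. A spin-1 gas with Raman flux close to $3\pi/4$ along both axes of a square lattice yields the triangular antiferromagnet, with arbitrary anisotropy and staggered flux. Two internal states cannot produce this lattice at any coupling strength. For general couplings of range $R$ in $d\ge2$ dimensions, order $R^{d/2}$ internal states are necessary and sufficient.

*Introduction.* Frustrated quantum magnets host chiral, valence-bond and spin-liquid states [1], and in two dimensions they are hard to treat numerically. Strongly repulsive lattice bosons realize their *XY* versions, provided that the geometry and the signs of the tunnelings can be engineered. The established route is to shake a triangular lattice [2], at the price of heating.

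Synthetic dimensions [3] offer a static alternative. Cabedo *et al.* [4] mapped the lowest band of a Raman-coupled chain onto a triangular ladder. Barbiero *et al.* [5] then showed numerically that a square flux ladder reproduces the phases of the frustrated *XX* chain, and left the extension to two dimensions as an open question. Later atomic proposals based on antimagic [6] and subwavelength [7] lattices are also one dimensional. In two dimensions, Feuerpfeil *et al.* [8] recently obtained square $J_1$–$J_2$ and triangular *XY* models on a square grid of superconducting qubits, by devoting sites to mediators and adjusting individual couplers. Universal Hamiltonian simulators [9] likewise rely on additional sites.

In this Letter, we answer the question of Ref. [5] with neither mediator sites nor control of individual bonds. We first prove that a suitable dressed band implies the desired magnet at the many-body level. We then give a three-state scheme for the triangular lattice and show that it is minimal. Finally, we construct all finite-range *XY* magnets with an optimal scaling of the number of internal states. Proofs are in the Supplemental Material (SM).

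*Model.* We consider bosons with $n$ internal states on $\Lambda=(\mathbb Z/L\mathbb Z)^d$. In the translation-invariant frame,

$$
H=-t\sum_{j,\nu,m}\big(e^{-i\gamma_{m\nu}}a^\dagger_{j+\hat\nu,m}a_{j,m}+{\rm H.c.}\big)+\sum_{j,m,m'}M_{mm'}a^\dagger_{j,m}a_{j,m'}+H_{\rm int}+U\sum_{j\in B}N_j .\tag{1}
$$

Here $\gamma_{m\nu}$ is the Raman phase of state $m$ along axis $\nu$, the Hermitian matrix $M$ contains Rabi couplings and detunings, and $N_j$ counts the atoms on site $j$. The interaction conserves the atom number $N$ and obeys

$$\tfrac U2\sum_jN_j(N_j-1)\le H_{\rm int}\le\tfrac{U'}2\sum_jN_j(N_j-1),$$

so it need not be SU($n$) symmetric. The last term of Eq. (1) is an optional potential that blocks a set $B$ of sites. Unless stated otherwise, $B$ is empty. The Bloch matrix is

$$h(q)=M-2t\,{\rm diag}_m\sum_\nu\cos(q_\nu+\gamma_{m\nu}).$$

The target magnet is

$$
H_{XY}=\sum_{i,j\notin B}J(i-j)\,S_i^+S_j^-,\tag{2}
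$$

with $J(0)=0$, $J(-r)=J(r)^*$, and $J$ supported in $[-R,R]^d$, where $L>2R$. We write $\hat J(q)=\sum_rJ(r)e^{-iq\cdot r}$ and $\mathcal J=\sum_r|J(r)|$.

We say that the *band condition* holds, with energy offset $E_0$ and tolerances $\eta$ and $s\le1$, if there are unit vectors $\chi$ and $w(q)=\sum_rw_re^{-iq\cdot r}$ in $\mathbb C^n$ such that $\sum_r\|w_r-\delta_{r0}\chi\|\le s$ and, for all $q$,

$$
w^\dagger(h-E_0-\hat J)w\le\eta,\qquad h-E_0-\hat J\ge-\eta+2U(1-ww^\dagger).\tag{3}
$$

That is, the lowest band follows $E_0+\hat J$, is well isolated, and consists mostly of one on-site dressed state $\chi$. A site outside $B$ holding exactly one atom, in state $\chi$, represents spin up. An empty site represents spin down. All other occupied sites are *defects*, and $D$ counts the atoms on them.

**Theorem 1.** Assume the band condition, $U\ge16\mathcal J$, and

$$
\varepsilon:=\eta+6U's^2+8\mathcal J^2/U\le\mathcal J .\tag{4}
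$$

For every $L$, $B$ and $N\le|\Lambda\setminus B|$, the ground states with $N$ atoms and with $N$ up spins satisfy

$$
|E(N)-E_0N-E_{XY}(N)|\le\varepsilon N,\qquad\langle D\rangle\le16\,\varepsilon N/U .\tag{5}
$$

At any temperature $T$, and at chemical potentials $E_0+\mu$ and $\mu$ with $|\mu|\le\mathcal J$, the grand potentials per site satisfy

$$
|f-f_{XY}|\le\varepsilon+\vartheta,\qquad\vartheta=-nT\ln\big(1-e^{-U/8T}\big).\tag{6}
$$

No occupation cutoff is used. As the errors vanish, spatial averages of local spin observables also converge, wherever $f_{XY}$ is differentiable in the conjugate field (SM, Sec. V). For $d=1$ and $n=2$, the theorem proves the hard-core mapping of Refs. [4,5].

*Triangular antiferromagnet.* Take a spin-1 gas in a square lattice with a single Raman wave vector,

$$
M=-\Omega F_x+\lambda F_z^2+\delta F_z,\qquad\gamma_{m\nu}=m\gamma_\nu,\quad m=0,\pm1 .
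$$

Second-order tunneling through an excited dressed state connects sites two steps apart. There are two such states, and their contributions interfere. For the quadratic Zeeman shift

$$
\lambda=(2^{-1/4}-2^{1/4})\,\Omega\approx-0.348\,\Omega\tag{7}
$$

and $\gamma_x=\gamma_y=3\pi/4$, they cancel along $2\hat x$, $2\hat y$ and $\hat x+\hat y$, and add along $\hat x-\hat y$. First-order tunneling vanishes at the same point, so small flux offsets restore it with either sign. The remaining bonds $\hat x$, $\hat y$ and $\hat x-\hat y$ form a triangular lattice.

**Theorem 2.** (a) Impose Eq. (7), and set

$$\Delta=2^{-1/4}\Omega,\qquad J_0=2(2-\sqrt2)\,t^2/\Delta,\qquad\cos\gamma_\nu=-1/\sqrt2-2\alpha_\nu t/\Delta,$$

with $0<\gamma_\nu<\pi$. Keep $\alpha_\nu$, $\delta/t$ and $U'/U$ bounded. For $t\ll\Delta$ and $J_0\ll U\ll\Delta$, Theorem 1 applies with

$$
J(\hat\nu)=J_0\Big(\alpha_\nu-\frac{i\delta}{\sqrt2\,t}\Big),\qquad J(\hat x-\hat y)=-J_0,\tag{8}
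$$

no other couplings apart from their conjugates, and $\varepsilon/J_0=O(t/\Delta+U/\Delta+J_0/U)$.

(b) For $n\le2$, no sequence of parameters in Eq. (1) makes the lowest band converge, up to a constant, to the dispersion of a nearest-neighbor triangular magnet on the sites of $\mathbb Z^2$.

The choice $U\sim t$ gives a relative error $O(t/\Delta)$. Up to spin rotations about $z$, Eq. (8) contains every translation-invariant nearest-neighbor triangular *XY* model, with staggered flux $\Phi=\arg[J(\hat x)J(\hat y)^*]$.

For $\alpha_x=-\alpha_y=1$ and $\delta=0$, the rotation $S_j^-\to(-1)^{j_y}S_j^-$ turns all three couplings into $+J_0$, which is the isotropic antiferromagnet. Blocking the sites $B=(2\mathbb Z)^2$ then gives the kagome antiferromagnet. Four internal states similarly give the square $J_1$–$J_2$ model (SM, Sec. III).

*Arbitrary magnets.* With more internal states, any pattern of couplings is accessible.

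**Theorem 3.** Let $d\ge2$.

(a) For every $J$ of range $R$, every ratio $U'/U$ and every $\varepsilon_0>0$, there are $L$-independent parameters in Eq. (1) for which Theorem 1 holds with $\varepsilon\le\varepsilon_0$. They use $n=O(R^{d/2})$ internal states, independently of $\varepsilon_0$. In two dimensions, $n=15R+5$ suffices.

(b) If $n$ states suffice to approximate every dispersion of range $R$, then $n^2+dn+1\ge(2R+1)^d$. In two dimensions this reads $n\ge2R$.

With a periodic blocked set $B$, part (a) also yields every periodic finite-range *XY* model on a lattice with a basis. The construction stores a virtual displacement of the atom in its internal state. This produces a flat band, to which on-site couplings add the desired tunnelings one at a time.

*Experimental implementation.* The triangular scheme combines a square lattice with the three-state Raman coupling already used for synthetic Hall ribbons [10]. The Raman wave vector points close to the lattice diagonal. Addressing the two transitions with separate frequency components sets $\delta$ and a negative $\lambda$ [11]. The coupling $J_0\approx1.17\,t^2/\Delta$ is comparable to the second-neighbor coupling of the ladder [5] at the same dressed-state gap.

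The chirality can be read out from spin populations, as proposed for the ladder in Ref. [5]. Around the isotropic point, $\Phi=\pi-\sqrt2\,\delta/t+O(\delta^3/t^3)$. Spontaneous chirality of the magnet gives its energy a kink at $\Phi=\pi$. The atomic magnetization $\langle F_z\rangle$ then approaches a step at $\delta=0$ (SM, Sec. V).

*Conclusion.* Frustration induced by Raman dressing extends from the zigzag chain to all finite-range *XY* magnets in any dimension, and three internal states are the minimum for the triangular lattice. Our error bounds are extensive. They control energies, thermodynamics and local averages, but do not establish gaps or long-range order at finite coupling. The general construction of Theorem 3 is an existence result that needs widely separated energy scales, whereas Theorem 2 requires only second-order tunneling.

---

# Supplemental Material

We prove Theorem 1 in Sec. II, Theorem 2 in Sec. III and Theorem 3 in Sec. IV. Sections V and VI treat observables and experimental parameters.

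## I. System

The laboratory modes are $\bar a_{j,m}=e^{i\gamma_m\cdot j}a_{j,m}$. In terms of them, the tunneling in Eq. (1) is $-t$ for every state and bond, and the on-site couplings are plane waves $M_{mm'}e^{i(\gamma_m-\gamma_{m'})\cdot j}$. The bounds on $H_{\rm int}$ are the same in both frames.

We impose periodic boundary conditions in the frame of Eq. (1). Each fixed-$N$ sector is finite dimensional. Since the repulsion grows quadratically with $N$, Gibbs states exist and have finite entropy.

## II. From the dressed band to the spin model

We bound $H$ from both sides by operator inequalities. Controlling a simulation through an extensive error is an idea known from perturbative gadgets for spins [12].

### A. Upper bound

Represent a spin state $\psi$ by scalar bosons $\beta_x$, with at most one boson per site and none on $B$. Since $\|w(q)\|=1$, the map $(W\varphi)_j=\sum_xw_{j-x}\varphi_x$ is a one-particle isometry. Here the coefficients are periodized, and they obey $\|w_0\|\le1$ and $\sum_{r\ne0}\|w_r\|\le s$. Let $Y$ be the second quantization of $W$. It is a number-conserving isometry, and

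$$a_{j,m}Y=Y\sum_r(w_r)_m\,\beta_{j-r}.$$

By the first inequality in Eq. (3), the first two terms of Eq. (1) have expectation at most $\langle H_{XY}+(E_0+\eta)N\rangle_\psi$ in the state $Y\psi$.

For the interaction, use $\beta_x^2\psi=0$ and $\|\beta_y\beta_x\psi\|\le\|\beta_x\psi\|$. These give

$$
\langle N_j(N_j-1)\rangle^{1/2}_{Y\psi}\le\sum_{r\ne r'}\|w_r\|\,\|w_{r'}\|\,\|\beta_{j-r}\psi\| .
$$

The weights add up to at most $2s+s^2\le3s$. Minkowski's inequality in $j$ then gives $\langle H_{\rm int}\rangle\le\frac92U's^2\langle N\rangle$.

For $j\in B$ we have $\beta_j\psi=0$, and the same argument gives $\sum_{j\in B}\langle N_j\rangle\le s^2\langle N\rangle$. Hence, on spin states,

$$
Y^\dagger(H-E_0N)Y\le H_{XY}+\varepsilon N_\uparrow .\tag{S1}
$$

### B. Lower bound

Let $Q=1-\chi\chi^\dagger$. Since $\|Qw\|\le s$, every vector $v$ satisfies $\|Qv\|\le\|(1-ww^\dagger)v\|+s\|v\|$. Thus $1-ww^\dagger\ge Q/2-s^2$. Together with Eq. (3) and $|\hat J|\le\mathcal J\le U/2$, this gives

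$$
h-E_0\ge\hat J\,\chi\chi^\dagger+\tfrac U2Q-(\eta+2Us^2).
$$

We second-quantize this inequality, and denote by $b_j$ the annihilation operator of $\chi$ on site $j$. Each atom on a defect costs at least $U/2$: through the repulsion if $N_j\ge2$, and through $Q$ or the blocking potential if $N_j=1$. Therefore

$$
H-E_0N\ge\sum_{i,j}J(i-j)b_i^\dagger b_j+\tfrac U2D-(\eta+2Us^2)N .\tag{S2}
$$

Let $\pi_j$ project on the defect states of site $j$. Write $b_j=\sigma_j+\zeta_j$ with $\zeta_j=b_j\pi_j$. Then $\sigma_j=|0\rangle\langle\chi|$ outside $B$, and $\sigma_j=0$ on $B$. Moreover, $\sum_j\sigma_j^\dagger\sigma_j\le N$ and $\sum_j\zeta_j^\dagger\zeta_j\le D$.

The matrix $|J(i-j)|$ has norm at most $\mathcal J$. Replacing $b$ by $\sigma$ in Eq. (S2) thus changes any expectation value by at most

$$
\mathcal J\Big(2\sqrt{\langle N\rangle\langle D\rangle}+\langle D\rangle\Big)\le\frac{8\mathcal J^2}U\langle N\rangle+\frac U4\langle D\rangle .
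$$

Next, define an isometry from each site into a spin and an environment:

$$|0\rangle\mapsto|{\downarrow}\rangle|\emptyset\rangle,\qquad|\chi\rangle\mapsto|{\uparrow}\rangle|\emptyset\rangle,\qquad|\xi\rangle\mapsto|{\downarrow}\rangle|\xi\rangle\quad\text{for defect states }\xi .$$

On $B$ there is no spin, and the site is mapped identically into its environment. The product $V$ of these isometries satisfies $V^\dagger S_i^+S_j^-V=\sigma_i^\dagger\sigma_j$ for $i\ne j$, and $VN=(N_\uparrow+D)V$, where $D$ now counts atoms in the environment. We conclude that

$$
H-E_0N\ge V^\dagger\big(H_{XY}+\tfrac U4D\big)V-\varepsilon N .\tag{S3}
$$

### C. Ground states

We first show that $E_{XY}(N+1)\le E_{XY}(N)+\mathcal J$. On the sector with $p\ge1$ down spins,

$$
\sum_jS_j^-H_{XY}S_j^+=(p-1)H_{XY},\qquad\sum_jS_j^-S_j^+=p,\qquad H_{XY}\ge-\mathcal Jp .
$$

The first identity holds because each exchange term leaves $p-1$ down spins untouched. The inequality follows by writing $S_i^+S_j^-=S_j^-S_i^+$ and using the norm of $|J(i-j)|$ again. Taking the states $S_j^+\psi$ as trial states, with $\psi$ a ground state, gives

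$$E_{XY}(N+1)\le(1-1/p)E_{XY}(N)\le E_{XY}(N)+\mathcal J .$$

The image under $V$ of an $N$-atom state has $N_\uparrow=N-D$. Equation (S3) therefore implies

$$H-E_0N\ge E_{XY}(N)+\tfrac U8D-\varepsilon N$$

in this sector. Combining this with Eq. (S1) proves Eq. (5).

### D. Thermal states

Let $\mathcal F(\rho)={\rm Tr}\,\rho[H-(E_0+\mu)N]-TS(\rho)$, and let $\mathcal F_{XY}$ be its analogue for $H_{XY}-\mu N_\uparrow$. Applying $Y$ to the Gibbs state of the magnet and using Eq. (S1) gives $f\le f_{XY}+\varepsilon$.

For the converse, let $\rho_s$ and $\rho_e$ be the spin and environment marginals of $V\rho V^\dagger$. Subadditivity gives $S(\rho)\le S(\rho_s)+S(\rho_e)$. Using Eq. (S3) and $U/4-\mu-\varepsilon\ge U/8$, we find

$$
\mathcal F(\rho)\ge\mathcal F_{XY}(\rho_s)-\varepsilon|\Lambda|+\big[\tfrac U8\langle D\rangle-TS(\rho_e)\big]\ge\mathcal F_{XY}(\rho_s)-(\varepsilon+\vartheta)|\Lambda| .\tag{S4}
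$$

The last step is the Gibbs variational principle for the environment. On each site it is a subspace of an $n$-mode Fock space, so its partition function is at most $(1-e^{-U/8T})^{-n}$. Minimizing over $\rho$ proves Eq. (6). ∎

## III. Effective triangular lattice in the dressed basis

### A. Strong-coupling lemma

**Lemma.** Let $h=M_0+K(q)$, with $M_0\chi=0$ and $M_0\ge\Delta Q$. Suppose that the Fourier coefficients of $K$ obey $\sum_r\|K_r\|\le\tau\le\Delta/12$, and that $U\le\Delta/4$. Let $G$ be the inverse of $M_0$ on the range of $Q$, with $G\chi=0$, and define

$$E_2(q)=\chi^\dagger K\chi-\chi^\dagger KGK\chi .$$

Then Eq. (3) holds with $E_2$ in place of $E_0+\hat J$, with $\eta=6\tau^3/\Delta^2$ and $s=2\tau/\Delta$.

*Proof.* Put $u=-GK\chi$, $w=(\chi+u)/\sqrt{1+\|u\|^2}$ and $x=\tau/\Delta$. The sum of the norms of the Fourier coefficients is a submultiplicative norm. It is at most $x$ for $u$, and at most $(1-x^2)^{-1/2}-1\le x^2$ for $(1+\|u\|^2)^{-1/2}-1$. For $w-\chi$ it is therefore at most $x+x^2(1+x)\le2x$.

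Direct substitution gives

$$
(\chi+u)^\dagger(h-E_2)(\chi+u)=u^\dagger(K-E_2)u,\qquad Q(h-E_2)(\chi+u)=Q(K-E_2)u .
$$

Since $\|K-E_2\|\le3\tau$, the first identity proves the first inequality of Eq. (3).

For the second, write a unit vector as $v=c(\chi+u)+g$, with $c=\chi^\dagger v$ and $g=Qg$. Then

$$
v^\dagger(h-E_2)v\ge-\frac{3\tau^3}{\Delta^2}-\frac{6\tau^2}\Delta\|g\|+(\Delta-3\tau)\|g\|^2\ge-\frac{6\tau^3}{\Delta^2}+\frac\Delta2\|g\|^2 .
$$

Here we used $6\tau^2\|g\|/\Delta\le\Delta\|g\|^2/4+36\tau^4/\Delta^3$. Finally, $\|g\|\ge\|(1-ww^\dagger)v\|$ and $\Delta/2\ge2U$. ∎

If $E_2$ differs from $E_0+\hat J$ by at most $\eta'$, the band condition follows with $\eta+\eta'$.

For the ladder, $\Delta=\Omega$ and $E_2=-2t\cos(\gamma/2)\cos q-(4t^2/\Omega)\sin^2(\gamma/2)\sin^2q$. This reproduces the tunnelings of Ref. [5].

### B. Spin-1 gas

Let $|\pm\rangle=(|1\rangle\pm|{-1}\rangle)/\sqrt2$, and write $\lambda=\Omega(\cot\theta-\tan\theta)$ with $0<\theta<\pi/2$. The lowest eigenvector of $-\Omega F_x+\lambda F_z^2$ is

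$$\chi=\cos\theta\,|0\rangle+\sin\theta\,|+\rangle,$$

with energy $-\Omega\tan\theta$. The excited states are $|-\rangle$, with gap $\Delta=\Omega\cot\theta$, and $\chi_\perp=-\sin\theta\,|0\rangle+\cos\theta\,|+\rangle$, with gap $\Delta/\cos^2\theta$.

Using $F_z^3=F_z$, the rest of the Bloch matrix is

$$
K=-2t\sum_\nu\cos q_\nu+2t\,\mathcal C F_z^2+(2t\,\mathcal S+\delta)F_z,
$$

where $\mathcal C=\sum_\nu(1-\cos\gamma_\nu)\cos q_\nu$ and $\mathcal S=\sum_\nu\sin\gamma_\nu\sin q_\nu$. We may take $\tau=4t+|\delta|$.

Since $F_z\chi=\sin\theta\,|-\rangle$ and $\chi_\perp^\dagger F_z^2\chi=\sin\theta\cos\theta$, we obtain

$$
E_2=-2t\sin^2\theta\sum_\nu(\cot^2\theta+\cos\gamma_\nu)\cos q_\nu-\frac{\sin^2\theta}\Delta\Big[(2t\,\mathcal S+\delta)^2+(2t\,\mathcal C\cos^2\theta)^2\Big].\tag{S5}
$$

Take $\gamma_x=\gamma_y=\gamma$. The first-order term vanishes if $\cos\gamma=-\cot^2\theta$, and then $(1-\cos\gamma)\cos^2\theta=-\cos\gamma$. The two squares have equal weights if, in addition, $\sin\gamma=-\cos\gamma$. This fixes $\gamma=3\pi/4$ and $\cot^2\theta=1/\sqrt2$, which is Eq. (7). It also gives $\sin^2\theta=2-\sqrt2$.

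Define $c_q=\cos q_x+\cos q_y$ and $s_q=\sin q_x+\sin q_y$. At the special point, the bracket in Eq. (S5) equals

$$2t^2(c_q^2+s_q^2)+2\sqrt2\,t\delta s_q+\delta^2,\qquad c_q^2+s_q^2=2+2\cos(q_x-q_y).$$

Now shift the fluxes as in Theorem 2. The first-order term becomes exactly $2J_0\sum_\nu\alpha_\nu\cos q_\nu$, and the second-order term changes by $O(t^3/\Delta^2)$. Hence

$$
E_2=-J_0\Big(2+\frac{\delta^2}{2t^2}\Big)+2J_0\Big[\sum_\nu\alpha_\nu\cos q_\nu-\cos(q_x-q_y)-\frac{\delta\,s_q}{\sqrt2\,t}\Big]+O(t^3/\Delta^2).\tag{S6}
$$

This is the dispersion of Eq. (8), with $E_0=-\Omega\tan\theta-J_0(2+\delta^2/2t^2)$. The lemma gives $\eta=O(J_0t/\Delta)$ and $s^2=O(J_0/\Delta)$. Inserting these in Eq. (4) proves Theorem 2(a). ∎

Equation (8) covers all triangular models for the following reason. Under $S_j^-\to e^{ip\cdot j}S_j^-$, one can choose $p_x-p_y$ to make the diagonal coupling negative, and then $p_x+p_y$ to make $J(\hat x)-J(\hat y)$ real. On a torus this only twists the boundary conditions.

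### C. Two states are not enough

For $n=2$ and arbitrary parameters, the lowest band is

$$
\epsilon_x(q_x)+\epsilon_y(q_y)-\sqrt{|M_{12}|^2+\big[z_0+A_x\cos(q_x+\phi_x)+A_y\cos(q_y+\phi_y)\big]^2},
$$

for some functions $\epsilon_\nu$ and constants $z_0$, $A_\nu$, $\phi_\nu$. The square root is invariant under $q_x\to-q_x-2\phi_x$. The other terms have no Fourier components off the axes. Consequently, the effective tunnelings obey

$$
|J(r_x,r_y)|=|J(-r_x,r_y)| .\tag{S7}
$$

On the axes this holds by Hermiticity alone. Equation (S7) survives uniform limits, and it is trivial for $n=1$.

A triangular lattice on the sites of $\mathbb Z^2$ has three bond directions, any two of which form a basis of $\mathbb Z^2$. By Eq. (S7), the mirror $r_x\to-r_x$ must permute them. It cannot fix all three, because only the two axes are invariant. It therefore exchanges two bonds, $(p,p')$ and $\pm(-p,p')$. Their determinant $\pm2pp'$ is even, so they do not form a basis. This contradiction proves Theorem 2(b). ∎

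### D. Square $J_1$–$J_2$ model

Take $n=4$, $\chi=(1,1,1,1)/2$ and $M=\Delta Q$. Choose the four phase vectors

$$\pm(\pi/4+\xi_x,\ \pi/4+\xi_y),\qquad\pm(3\pi/4+\xi_x,\ -3\pi/4-\xi_y).$$

The first-order tunneling is $J(\hat\nu)=t\sin\xi_\nu/\sqrt2$. At $\xi=0$,

$$K\chi=-\sqrt2\,t\,(c_qv_1-\sin q_x\,v_2-\sin q_y\,v_3),$$

where $v_1=(1,1,-1,-1)/2$, $v_2=(1,-1,1,-1)/2$ and $v_3=(1,-1,-1,1)/2$ are orthonormal and orthogonal to $\chi$. The second-order term is thus $-(4t^2/\Delta)(1+\cos q_x\cos q_y)$.

Set $\sin\xi_x=-\sin\xi_y=\sqrt2J_1/t$ with $J_1=O(t^2/\Delta)$, and rotate the spins by $(-1)^{j_y}$. The result is the antiferromagnet with couplings $J_1$ and $J_2=t^2/\Delta$, with the same error scaling as in Theorem 2.

## IV. Arbitrary couplings

We use one elementary inequality twice. Let $\Pi$ be a projector, $P=1-\Pi$, and $A$ Hermitian with $\|A\|\le a$. Completing the square in the off-diagonal blocks gives

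$$
\Gamma\Pi+A\ge PAP-\eta/2+2U\Pi\qquad\text{for }\Gamma\ge2U+a+2a^2/\eta .\tag{S8}
$$

Given $\varepsilon_0\le\mathcal J$, fix $U=24\mathcal J^2/\varepsilon_0$, $\eta=\varepsilon_0/3$ and $s^2=\varepsilon_0/(18U')$. By Eq. (4), it suffices to satisfy the band condition with these values.

### A. A flat band that stores displacements

Choose a finite, nearest-neighbor connected set $\Sigma\subset\mathbb Z^d$ that contains $0$ and satisfies $\Sigma-\Sigma\supset[-R,R]^d$. Take a spanning tree of $\Sigma$ rooted at $0$. Let $k^*$ be the parent of $k$ and $\ell(k)$ its depth. Following the sum-of-squares construction of flat bands [13], define on $\mathbb C^\Sigma$

$$
g_0(q)=\sum_{k\ne0}|\varphi_k\rangle\langle\varphi_k|,\qquad|\varphi_k\rangle=|k\rangle-x\,e^{iq\cdot(k-k^*)}|k^*\rangle,\qquad x>0 .
$$

This matrix contains only nearest-neighbor harmonics. It equals $\Theta g_0(0)\Theta^\dagger$ with $\Theta={\rm diag}(e^{-iq\cdot k})$, so its spectrum does not depend on $q$. Its kernel is spanned by the unit vector

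$$
\psi(q)=\sum_k\psi_ke^{-iq\cdot k}|k\rangle,\qquad\psi_k\propto x^{\ell(k)}>0 .
$$

Hence $g_0\ge g_*(1-\psi\psi^\dagger)$ for some $g_*>0$. We take $x$ so small that $1-\psi_0+\sum_{k\ne0}\psi_k\le s$.

For each pair $\pm r$ in the support of $J$, pick $k,k'\in\Sigma$ with $k-k'=r$. Let $C$ be the sum over these pairs of

$$\frac{J(r)}{\psi_k\psi_{k'}}\,|k'\rangle\langle k|+{\rm H.c.}$$

The matrix $C$ does not depend on $q$, and $\psi^\dagger C\psi=\hat J(q)$ exactly. For $g=\Gamma g_0+C$ with $\Gamma$ large, Eq. (S8) gives

$$
\psi^\dagger(g-\hat J)\psi=0,\qquad g-\hat J\ge-\eta/2+2U(1-\psi\psi^\dagger).\tag{S9}
$$

### B. Reduction to spin-independent tunneling

Write $g(q)=X_0+\sum_\nu(X_\nu e^{-iq_\nu}+{\rm H.c.})$. The matrices $X_\nu$ are not yet of the form allowed in Eq. (1). We bring them to that form by a Naimark dilation.

Take $2d+1$ copies of $\mathbb C^\Sigma$, labeled by $l=0,\dots,2d$. Give all states of copy $l$ the phases $\gamma_{l\nu}=2\pi l\nu/(2d+1)$, for $\nu=1,\dots,d$. For $t\ge2\sum_\nu\|X_\nu\|$, the matrices

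$$
P_l=\frac1{2d+1}\Big[1-\frac1t\sum_\nu\big(X_\nu e^{i\gamma_{l\nu}}+{\rm H.c.}\big)\Big]
$$

are positive semidefinite. Orthogonality of the characters of $\mathbb Z_{2d+1}$ gives $\sum_lP_l=1$ and $-t\sum_lP_le^{-i\gamma_{l\nu}}=X_\nu$. Thus $Zv=\bigoplus_lP_l^{1/2}v$ is an isometry. Set

$$
M=ZX_0Z^\dagger+\Gamma'(1-ZZ^\dagger).
$$

The Bloch matrix of Eq. (1) then satisfies $Z^\dagger h(q)Z=g(q)$. For large $\Gamma'$, Eq. (S8) with $\Pi=1-ZZ^\dagger$ yields

$$
h-\hat J\ge Z(g-\hat J)Z^\dagger-\eta/2+2U(1-ZZ^\dagger).
$$

Together with Eq. (S9), this is the band condition with $w=Z\psi$, $\chi=Z|0\rangle$ and $E_0=0$. It uses $n=(2d+1)|\Sigma|$ states.

### C. Number of internal states

We choose $\Sigma$ as follows.

- For $d=2$, take the points $(k,0)$ with $|k|\le R$ and $(0,k)$ with $0\le k\le R$. Then $|\Sigma|=3R+1$.
- For even $d$, take two cubes $[-R,R]^{d/2}$ lying in complementary coordinate subspaces.
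- For odd $d\ge3$, take two such cubes in the first $d-1$ coordinates, and let $p=\lceil\sqrt R\rceil$. Along the last coordinate, place copies of the first cube at heights $0,\dots,p-1$. Place copies of the second at the multiples of $p$ in $[-R-p,R+p]$. Join them by that segment of the last axis. Every height in $[-R,R]$ is a difference of heights of the two kinds.

In each case $|\Sigma|=O(R^{d/2})$, which proves Theorem 3(a).

For part (b), evaluate the lowest band on the uniform grid of $(2R+1)^d$ momenta. By the discrete Fourier transform, dispersions of range $R$, including a constant, take all possible real values on this grid. The constant can be absorbed in $M$.

The lowest eigenvalue is a semialgebraic function of $M$, $t$ and the points $(\cos\gamma_{m\nu},\sin\gamma_{m\nu})$. These parameters range over a semialgebraic set of dimension $n^2+dn+1$. Neither a semialgebraic map nor taking the closure increases the dimension of a semialgebraic set [14]. The closure of the image can therefore be all of $\mathbb R^{(2R+1)^d}$ only if $n^2+dn+1\ge(2R+1)^d$. ∎

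### D. Lattices with a basis

Consider a periodic finite-range *XY* model. Enlarge its unit cell until no site couples to its own translates, and label the sites of the cell by $a=1,\dots,p$. Place site $a$ of cell $y\in\mathbb Z^d$ at $2^{p+2}y+2^a\hat x$, and block all other sites.

For $a\ne b$, the number $2^a-2^b$ determines $(a,b)$ and is smaller in modulus than half the period. The displacement between two coupled sites thus identifies their coupling uniquely. This defines a translation-invariant $J(r)$, to which Theorem 3(a) applies.

## V. Measuring the observables of the effective model

Let $\rho_s$ be the spin state obtained from the atomic Gibbs state through $V$, that is, by reading defects as down spins. Equation (S4) and the bound $f\le f_{XY}+\varepsilon$ give

$$\mathcal F_{XY}(\rho_s)/|\Lambda|\le f_{XY}+2\varepsilon+\vartheta .$$

For a spin observable $O$, let $f_{XY}(\kappa)$ be the grand potential per site of $H_{XY}+\kappa O$. Using $\rho_s$ as a trial state at $\pm\kappa$, we obtain for every $\kappa>0$

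$$
\frac{f_{XY}(\kappa)-f_{XY}(0)-2\varepsilon-\vartheta}\kappa\le\frac{{\rm Tr}\,\rho_sO}{|\Lambda|}\le\frac{f_{XY}(0)-f_{XY}(-\kappa)+2\varepsilon+\vartheta}\kappa .
$$

Taking $L\to\infty$, then $\varepsilon,\vartheta\to0$, and finally $\kappa\to0$ proves the convergence stated after Theorem 1.

For the spin-1 gas, $E(N)$ is concave in $\delta$, and its slope is $Nm_z$, where $m_z$ is the mean of $F_z$ per atom. Let $e_{XY}$ be the thermodynamic limit of $E_{XY}(N)/(NJ_0)$ at fixed filling. Slopes of converging concave functions converge wherever the limit is differentiable. For $U\sim t$ and $t/\Delta\to0$, Eqs. (5) and (S6) therefore give

$$
\frac t{J_0}\,m_z\longrightarrow-\frac\delta t+\frac{\partial e_{XY}}{\partial(\delta/t)}
$$

at all such points. For $\alpha_x=-\alpha_y=1$, the moduli in Eq. (8) change only at second order in $\delta$, while $\Phi=\pi-2\arctan(\delta/\sqrt2t)$. A kink of $e_{XY}$ at $\Phi=\pi$, as expected for $120^\circ$ order, thus produces a limiting step in $m_z$ of order $J_0/t$. We do not prove here that the magnet has this order.

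## VI. Experimental considerations

*Leading corrections.* The constants in Theorem 1 are conservative and do not certify moderate ratios such as $\Delta/t=20$. In that regime, the next order of the dispersion indicates the size of the unwanted couplings.

At the isotropic point this order has two sources: the flux offsets in Eq. (S5), and the third-order term $u^\dagger Ku$. To leading order, $u=-(\sqrt2t\sin\theta/\Delta)(s_q|-\rangle+c_q\cos\theta\,\chi_\perp)$. The two contributions add up to

$$
\frac{J_0t}\Delta\Big[-4(\cos2q_x-\cos2q_y)+(4-\sqrt2)\,c_qs_q^2-(3\sqrt2-4)\,c_q^3\Big].
$$

The largest unwanted amplitudes are $\mp2J_0t/\Delta$, along $2\hat x$ and $2\hat y$.

*Parameters.* For $\Delta=20t$, the isotropic point has $\Omega\approx23.8t$, $\lambda\approx-8.3t$, $\gamma_x\approx0.80\pi$ and $\gamma_y\approx0.71\pi$. Then $J_0\approx0.059t$, and the largest unwanted amplitudes are about $0.1J_0$. Choosing $U=t$ gives $U/J_0\approx17$ and $U/\Delta=0.05$.

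Equation (1) assumes that the dressed-state splittings are small compared with the gap to higher lattice bands. Those bands and photon scattering are not included in our bounds.
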